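\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Kibble-Zurek Scaling in the Ginzburg Regime:\\
       Matching Bounds in the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kibble-Zurek mechanism predicts the defects left by a slow continuous
transition from the way a system relaxes in equilibrium. Where thermal
fluctuations are large, the prediction has rested on simulations and on scaling
hypotheses for the driven state. This paper derives it rigorously for the two
dimensional Ising model with Glauber dynamics, cooled from infinite temperature
to the critical point in a time of order $\tau_Q$, in the thermodynamic limit.
The excess density of domain walls, integrated along the ramp, is bounded from
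above and from below by the square of a freeze-out distance that is read off the
equilibrium autocorrelation function of the energy. The two bounds differ by a
power of $\ln\tau_Q$ and need no hypothesis. If the equilibrium relaxation time
of the energy has an exponent $z>1$, then the largest excess density is
$\tau_Q^{-1/(1+z)+o(1)}$, as predicted by Zurek.
\end{abstract}

\maketitle

{\bf Introduction.---} A large system cannot stay in equilibrium all the way to
a critical point, because its relaxation time diverges there. The Kibble-Zurek
mechanism (KZM) \cite{KZ} makes this quantitative. Let the distance $\epsilon$
to the critical point decrease at a rate $1/\tau_Q$, and let the correlation
length and relaxation time be $\xi\sim\epsilon^{-\nu}$ and $\tau\sim\xi^z$. The
state should freeze when $\tau$ reaches the remaining time $\epsilon\tau_Q$,
that is, at
\begin{equation}
\epsilon_Z\sim\tau_Q^{-1/(1+\nu z)},\qquad \xi_Z\sim\epsilon_Z^{-\nu}.
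\label{KZM}
\end{equation}
The excess density of domain walls should then be of order $1/\xi_Z$.

Dziarmaga \cite{Dz} stressed that this dimensional argument is open to doubt in
the Ginzburg regime of large fluctuations. He simulated the two dimensional (2D)
Ising model, where $\nu=1$, and found that the excess density at the critical
point decays with an exponent $0.315\pm0.007$, consistent with Eq.(\ref{KZM}).
Deep in the ordered phase he found it to be set by annihilation instead. A
scaling theory of the whole ramp has since been developed and tested numerically
\cite{BCS,scaling}. The scaling of dissipated work has been studied by similar
arguments, by linear response, and by field theory \cite{work}. These approaches
rely on a scaling form for the driven state or on a formal expansion. The Ising
chain can be solved exactly \cite{chain}, but it has no transition at a positive
temperature.

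For the 2D model at a fixed temperature it is known rigorously that critical
slowing down is polynomial \cite{poly} and that $z\ge2$ \cite{MSW}. The closest
rigorous results on driven dynamics that I know come from the theory of
sampling. Guo, Tao and Chen \cite{GTC} bounded the error of an annealed
diffusion by the action of the path of equilibrium states, and He {\it et al.}
\cite{He} did so for Markov chains. This action is the friction integral of
linear response \cite{SC}. A bound of this type is proportional to the volume,
and it controls the entropy of the equilibrium state relative to the driven one.
It does not prevent a rare fluctuation from spreading over a large sample. By
itself it therefore gives neither an upper nor a lower bound on the density of
defects in the thermodynamic limit.

In this paper I prove both bounds for the model and the ramp of Ref.\cite{Dz},
up to the critical point, and they match up to logarithms. The driven state is
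expressed through a single equilibrium function, with no scaling ansatz and no
estimate of a spectral gap. The main new step is to show that during the ramp
the influence of a distant region travels no farther than the correlation
length, again up to logarithms.


{\bf Ising model with Glauber dynamics.---} Spins $S_i=\pm1$ occupy an
$N\times N$ torus. The Gibbs measure is $\pi_\beta\propto e^{\beta U}$ with
$U=\sum_{\av{i,j}}S_iS_j$, the critical point is $\beta_c=\frac12\ln(1+\sqrt2)$,
and $\epsilon=\beta_c-\beta$. Brackets denote averages in the current
$\pi_\beta$, and $\tilde U=U-\av U$.

Each site has a Poisson clock of rate one. When it rings, a uniform random
number is drawn and the spin becomes $+1$ if that number is below
$\frac12(1+\tanh\beta h_i)$, where $h_i$ is the sum of the neighbors. Otherwise
it becomes $-1$. Copies that share clocks and random numbers preserve the order
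of their initial and boundary conditions \cite{Liggett}. The generator $-A$ has
the Dirichlet form
\begin{equation}
\E(h,h')=\av{h\,Ah'}=\sum_{\{S,S'\}}w\,\nabla h\,\nabla h',\qquad
w=\frac{\pi(S)\pi(S')}{\pi(S)+\pi(S')},
\label{form}
\end{equation}
where $S$ and $S'$ differ by one flip and $\nabla h=h(S')-h(S)$. I write
$\E(h)=\E(h,h)$.


{\bf Relaxation time.---} The equilibrium input is the autocorrelation function
of the energy and its time average,
\begin{equation}
G(\epsilon,t)=\lim_{N\to\infty}\frac{\av{\tilde U e^{-tA}\tilde U}}{N^2},\qquad
\Phi(\epsilon,T)=\frac1T\int_0^\infty e^{-t/T}G(\epsilon,t)\,dt .
\end{equation}
The limit exists by Lemma 2 below. Before the limit these functions are called
$G_N$ and $\Phi_N$. Since $A\ge0$ is self-adjoint, both are positive and
decrease with time. $\Phi$ is the part of the energy variance that has not
relaxed within a time $T$. As
$N^2T\Phi_N=\av{\tilde U(A+1/T)^{-1}\tilde U}$, the Cauchy-Schwarz inequality
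gives, for every function $h$,
\begin{equation}
\av{\tilde Uh}^2\le N^2T\Phi_N(\epsilon,T)\,\big[\E(h)+{\rm Var}(h)/T\big].
\label{CS}
\end{equation}

Following Zurek, take $T$ to be the time left before the transition, and define
\begin{equation}
\Theta(\epsilon)=\sup_{\epsilon'\ge\epsilon}\ \epsilon'^2\,
\Phi(\epsilon',\epsilon'\tau_Q),\qquad \epsilon_Z=\sqrt{\Theta(0)},
\label{Theta}
\end{equation}
with $0<\epsilon'\le\beta_c$. If $G$ were a single exponential with
$\tau=\epsilon^{-z}$ and $z>1$, the supremum would be reached near
$\tau=\epsilon\tau_Q$. Thus Eq.(\ref{Theta}) extends the freeze-out condition to
an arbitrary relaxation spectrum.


{\bf Quenches.---} Start from independent random spins and set
$\beta=t/\tau_Q$. Let $\mu_t$ be the law of the spins and
$n=1-\mu_t(U)/2N^2$ the density of domain walls, normalized as in
Ref.\cite{Dz}. The excess density and the area between the driven and
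equilibrium curves are
\begin{equation}
dn(\beta)=n(\beta)-n_{eq}(\beta),\qquad
W(\epsilon)=\int_0^{\beta_c-\epsilon}|dn(\beta)|\,d\beta .
\end{equation}
Throughout, $L=\ln\tau_Q$.

\medskip\noindent
{\bf Theorem.} {\it There is an absolute constant $C$ such that for all large
$\tau_Q$, all $N\ge\tau_Q^2$ and all $0\le\epsilon\le\beta_c/2$,}
\begin{equation}
L^{-C}\,\Theta(2\epsilon)\ \le\ W(\epsilon)\ \le\ L^{C}\,\Theta(\epsilon).
\label{main}
\end{equation}
{\it In particular $L^{-C}\epsilon_Z^2\le W(0)\le L^C\epsilon_Z^2$. Moreover
$|dn(\beta)|\le L^C\epsilon_Z$ for every $\beta\le\beta_c$.}
\medskip

To turn this into a power law one needs the premise of KZM, a power law for the
equilibrium relaxation time. Say that the energy relaxes with exponent $z$ if
for every $\delta>0$ there is a $K_\delta$ such that, for
$0<\epsilon\le\beta_c$,
\begin{equation}
\int_0^\infty G(\epsilon,t)\,dt\le K_\delta\,\epsilon^{-z-\delta},\qquad
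G(\epsilon,\epsilon^{-z+\delta})\ge\epsilon^{\delta}/K_\delta .
\label{hyp}
\end{equation}

\noindent
{\bf Corollary.} {\it If the energy relaxes with an exponent $z>1$, then,
uniformly in $N\ge\tau_Q^2$,}
\begin{equation}
W(0)=\tau_Q^{-2/(1+z)+o(1)},\qquad
\max_{\beta\le\beta_c}dn(\beta)=\tau_Q^{-1/(1+z)+o(1)}.
\label{law}
\end{equation}
{\it The second equality also holds with the maximum restricted to a window
$\epsilon\le\tau_Q^{-1/(1+z)+o(1)}$.}
\medskip

The proofs occupy the next five sections. In them $C$ and $c$ are positive
absolute constants, and $X\lesssim Y$ means $X\le L^CY$. The letter $\eta$
stands for any quantity that is $O(e^{-cL^2})$ uniformly in $N$, so $\eta$
absorbs powers of $\tau_Q$. Until the last of these sections
$\epsilon\ge1/\tau_Q$, and
\begin{equation}
R=\lceil L^6/\epsilon\rceil,\qquad y_r=\epsilon r^2L^4 .
\end{equation}
At $\beta=0$ we have $G=2e^{-2t}$. Hence $\Theta\ge c/\tau_Q$, and $\eta$ is
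negligible against $\Theta$.

Let $\rho=\mu_t/\pi_\beta$, let $\Hh=\av{\rho\ln\rho}$ be the relative entropy,
and let $D=\E(\rho,\ln\rho)\ge0$ be the entropy production rate. The master
equation reads $\dot\rho=-A\rho-\tilde U\rho/\tau_Q$, and it implies
\begin{equation}
\Hh(t)+\int_0^tD\,dt'=2N^2\int_0^{\beta}dn\,d\beta'\ \le\ 2N^2W(\epsilon).
\label{balance}
\end{equation}
As in the theory of hydrodynamic limits \cite{KL}, $\Hh$ will be used through
the entropy inequality $\mu(h)\le\Hh+\ln\av{e^h}$.


{\bf Equilibrium fluctuations.---} Let $u(\beta)=\av{S_iS_j}$ be the nearest
neighbor correlation on the infinite lattice. Let $\Lambda_r$ be the box
$|i|_\infty\le r$. Besides the Griffiths inequalities and duality
\cite{FV}, I use two facts. Onsager's solution \cite{Ising} gives
\begin{equation}
0\le u'(\beta)\le C\ln(2/|\epsilon|),\qquad 0\le\beta\le1 .
\label{Onsager}
\end{equation}
For $\beta<\beta_c$ the exact correlation length gives
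$\av{S_0S_i}\le e^{-c\epsilon|i|}$ \cite{Ising}. Iterating the Simon-Lieb
inequality \cite{SL} on boxes of side $C\epsilon^{-1}\ln(2/\epsilon)$ turns this
into a bound for plus boundary conditions,
\begin{equation}
\av{S_0}^+_{\Lambda_r}\le C\exp\big[-c|\epsilon|r/\ln(2/|\epsilon|)\big],
\qquad\beta<\beta_c .
\label{decay}
\end{equation}
For $r=R$ the right side is at most $e^{-cL^5}$.

Consider a bond at distance $r$ from the boundary of a plus box, or any bond of
a torus of side $2r$ or more. Its correlation, like $u(\beta)$, lies between the
values in a free and in a plus box of radius about $r$. These two values differ
by at most the right side of Eq.(\ref{decay}). For $\beta<\beta_c$ this follows
by monotone coupling. For $\beta_c<\beta\le1$ it follows by duality, which
exchanges free and plus boundaries. For $|\epsilon|<r^{-1}\ln^3r$, compare with
the two ends of that interval by the Griffiths inequality and use
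Eq.(\ref{Onsager}). Altogether,
\begin{equation}
|\av{S_iS_j}-u(\beta)|\le C\,\frac{\ln^4(r+2)}{r+1},\qquad 0\le\beta\le1 .
\label{bond}
\end{equation}
At the current $\beta$, on tori of side $10R$ or more, the error is only $\eta$.

For a set $F$ of bonds put $U_F=\sum_F(S_iS_j-u(\beta))$. For a square $B$,
$U_B$ refers to the bonds inside $B$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $R\le r\le\tau_Q^2$.
(a) Let $F$ consist of the bonds of a square of side $r$ in a torus, of a whole
torus of side $r$, or of the plus box $\Lambda_r$. In equilibrium
$|U_F|>y_r/2$ has probability at most $2\exp(-L^{18}/4)$.
(b) Let $\mu$ be translation invariant on a torus of side $N\ge10r$, with
relative entropy $\Hh=N^2s$. For a square $B$ of side $r$,}
\begin{equation}
\mu\big[(|U_B|-y_r)_+\big]\le\frac{Cr^2s}{\epsilon L^2}+\eta .
\label{tail}
\end{equation}

\noindent
{\it Proof.} Put $\lambda=\epsilon L^2$. If $\lambda\ge1/8$, then $y_r/2$
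exceeds the largest possible $|U_F|$. Otherwise $0<\beta\pm\lambda<1$. When only
the couplings in $F$ are shifted towards $\beta\pm\lambda$, the Griffiths
inequality bounds each correlation by its value for a uniform shift. So, by
Eqs.(\ref{Onsager},\ref{bond}),
\[
\ln\av{e^{\pm\lambda U_F}}\le
\pm\lambda\sum_F\big(\av{S_iS_j}_{\beta\pm\lambda}-u(\beta)\big)
\le C\lambda\,(r^2\lambda L+rL^5)\le\lambda y_r/4 .
\]
Since $\lambda y_r\ge L^{18}$, this proves (a). For a union of $j$ disjoint
squares the same bound holds with $j\lambda y_r/4$. Place $k\ge cN^2/r^2$
disjoint translates of $B$ and sum over their subsets:
\[
\Big\langle\exp\Big[\lambda\sum_B(\pm U_B-y_r)_+\Big]\Big\rangle
\le\big(1+e^{-3\lambda y_r/4}\big)^k .
\]
The entropy inequality and translation invariance give (b). $\square$

\medskip\noindent
{\bf Lemma 2.} {\it The limit $G$ exists, and $|G_N-G|\le\eta$ for all $t$ when
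$N\ge10R$. Hence also $|\Phi_N-\Phi|\le\eta$.}

\medskip\noindent
{\it Proof.} Inside a box the stationary process lies between the stationary
processes with frozen plus and minus boundaries. These can be built from
randomness belonging to that box alone. At any time they disagree at depth $r$
with a probability bounded by Eq.(\ref{decay}). Now $G_N$ is a sum of
covariances between a bond at time $0$ and a bond at time $t$. For bonds at a
distance $d\ge3R$, two separated boxes show that the covariance is at most
$Ce^{-c\epsilon d/L}$, and these terms add up to $\eta$. For $d<3R$, one box
$\Lambda_{4R}$ shows that the covariance is independent of $N$ up to $\eta$.
Letting $R$ grow at fixed $\epsilon$ proves convergence. $\square$


{\bf Locality during the quench.---} The last proof used stationarity. We need
its analogue for a changing temperature. Consider a short window that starts at
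$\beta_0=\beta_c-\epsilon$, has width $\Delta=\epsilon L^{-17}$, and lasts
$T=\Delta\tau_Q$. Count time from its start and fix $t_1\le T$. Run two coupled
copies of the ramp in $\Lambda_R$ from the same configuration $S$, one with a
frozen plus and one with a frozen minus boundary. Let $b(S)$ be the probability
that they disagree at the origin at time $t_1$.

\medskip\noindent
{\bf Lemma 3.} {\it In equilibrium at $\beta_0$, with any boundary condition on
$\Lambda_R$, the mean of $b$ is at most $\eta$.}

\medskip\noindent
{\it Proof.} If $\beta_0<1/8$, then $\beta\le1/5$ in the window. One neighbor
changes an update probability by at most $\beta$. The probabilities of
disagreement therefore obey $\dot b_i\le-b_i+\frac15\sum_{j\sim i}b_j$, which
gives $b\le(4/5)^R$.

Let $\beta_0\ge1/8$, and let $\pi$, $w$ and $A$ refer to the plus box at
$\beta_0$. Start the plus copy from $\pi$ and the minus copy from its mirror
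image, in an ordered coupling. Cool as $\beta=\beta_0+\alpha t/\tau_Q$, and let
$Q(\alpha)$ be the probability of disagreement at the origin at $t_1$. By
monotonicity the mean of $b$ is at most $Q(1)$. By spin flip symmetry
$Q(\alpha)$ is the mean of $S_0(t_1)$ in the plus copy. The plan is to bound $Q$
for tiny $\alpha$ and to continue analytically to $\alpha=1$.

{\it Very slow cooling.} Equation (\ref{decay}) gives $Q(0)\le e^{-cL^5}$. The
five values of the update probability cut $[0,1]$ into six intervals with
lengths bounded from below. The coupled evolution depends only on which interval
each random number falls in. Turning on $\alpha$ changes the probability of each
interval by a factor of at most $1+C\alpha$. The number of updates is Poisson
with mean at most $\tau_Q^4$. So for $0\le\alpha\le\alpha_0=\tau_Q^{-5}$ the
likelihood ratio has a bounded second moment, and
$Q(\alpha)\le C\,Q(0)^{1/2}\le e^{-cL^5}$.

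{\it Truncation.} Let $F$ be the bonds of the plus box, and let $\hat U$ be
$U_F$ clipped to $[-y,y]$, with $y=y_R$. Note that $\Delta y\le4/L$. Consider
the heat bath chain for the weights
\[
m_t=\pi\exp(\alpha t\hat U/\tau_Q)=(1+a_t)\,\pi ,
\]
started from $\pi$. Its conductances $w_t$ are given by Eq.(\ref{form}) with
$m_t$ in place of $\pi$. Write its law as $m_t\rho$, and let $\hat Q(\alpha)$ be
its mean of $S_0(t_1)$. The master equation is
\begin{equation}
\partial_t\big[(1+a_t)\rho\big]+(A+\tilde A_t)\rho=0,\qquad
\av{h\,\tilde A_th'}=\sum(w_t-w)\nabla h\nabla h' .
\label{master}
\end{equation}
For $0\le\alpha\le1$ this chain has the true rates as long as $|U_F|\le y-8$.
The maximum principle gives $\rho\le e^{\Delta y}$, so its law stays below
$2\pi$. By Lemma 1(a) the probability of starting in or jumping into
$|U_F|>y-8$ is at most $C\tau_Q^4\exp(-L^{18}/4)$. Hence
$|\hat Q-Q|\le e^{-cL^5}$ on $[0,1]$.

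{\it Complex cooling rates.} For complex $|\alpha|\le8$, Eq.(\ref{master}) is a
linear ordinary differential equation with coefficients analytic in $\alpha$,
and
\[
|a_t|,\quad T|\dot a_t|,\quad|w_t/w-1|\ \le\ \kappa=C/L .
\]
To bound its solution I use half a time derivative, a device due to Kaplan
\cite{Kaplan}. Freeze the coefficients outside $[0,T]$. Put
$\mathcal D=\partial_t+1/T$, and $v=e^{-t/T}(\rho-1)$ for $t>0$, with $v=0$ for
$t\le0$. As $A$ and $\tilde A_t$ annihilate constants,
\begin{equation}
(\mathcal D+A)v=-\mathcal D(av)-\tilde Av-e^{-t/T}\dot a .
\label{veq}
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(\pi)$, let $v_\omega$ be the unitary Fourier
transform in time, and let $V$ be the Hilbert space with norm
\[
\|v\|_V^2=\int d\omega\,\big[\,|i\omega+1/T|\,\|v_\omega\|^2
+\E(\bar v_\omega,v_\omega)\big].
\]
For $x\ge0$ we have $\sqrt2\,|i\omega+1/T+x|\ge|i\omega+1/T|+x$. So
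$(\mathcal D+A)^{-1}$ maps the dual space $V^*$ to $V$ with norm at most
$\sqrt2$. Multiplication by $a$ has norm at most $\kappa$ for
$\int\|v\|^2dt$ and at most $2\kappa$ for $\int\|\mathcal Dv\|^2dt$. By
interpolation it has norm at most $2\kappa$ for the weight $|i\omega+1/T|$. Thus
the three terms on the right of Eq.(\ref{veq}) have $V^*$ norms at most
$2\kappa\|v\|_V$, $\kappa\|v\|_V$ and $\kappa$.

The Neumann series therefore converges to a solution with $\|v\|_V\le C\kappa$.
Each of its terms vanishes for $t<0$, so by uniqueness it is the solution of
Eq.(\ref{master}). It follows that $\int_0^T\|\rho-1\|^2dt\le T$. The flip rates
have modulus at most $2$, so integrating the equation for the mean of $S_0$
gives
\[
|\hat Q(\alpha)|\le1+C\int_0^T\|\rho\|\,dt\le C\tau_Q,\qquad|\alpha|\le8 .
\]

{\it Continuation.} Let $P$ be the Taylor polynomial of $\hat Q$ of degree
$k=\lceil L^2\rceil$. For $|\alpha|\le1$ Cauchy's estimate gives
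$|\hat Q-P|\le C\tau_Q(|\alpha|/8)^k$. Hence
$|P|\le e^{-cL^5}+C\tau_Q(\alpha_0/8)^k$ on $[0,\alpha_0]$. By Chebyshev's
extremal property \cite{Rivlin}, $|P(1)|$ exceeds this bound by a factor of at
most $(4/\alpha_0)^k\le e^{CL^3}$. Therefore
$Q(1)\le e^{CL^3-cL^5}+C\tau_Q2^{-k}=\eta$. $\square$
\medskip

Only $O(L^{18})$ such windows are needed to reach a given $\epsilon$. This lets
us compare systems of different sizes.

\medskip\noindent
{\bf Lemma 4.} {\it Let $L^{24}/\epsilon\le\ell\le\tau_Q^2$. Two ramps on tori
of sides at least $10\ell$ can be coupled so that, at the distance $\epsilon$,
they disagree somewhere in a square $B$ of side $\ell$ with probability}
\begin{equation}
p\le\sum_j\mu_{t_j}(b_j).
\label{p}
\end{equation}
{\it Here $\mu$ is the law of either ramp, the $t_j$ are $O(L^{18})$ earlier
times, $0\le b_j\le1$, and $b_j$ has mean at most $\eta$ in equilibrium at
$\beta(t_j)$. Also, with $W$ taken for either ramp,}
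\begin{equation}
p\lesssim\ell^2\,W(\epsilon)+\eta .
\label{pW}
\end{equation}

\noindent
{\it Proof.} In the concentric square $B^*$ of side $3\ell$ use the same initial
spins, clocks and random numbers. Cut the ramp into windows that start at
$\epsilon_0=\beta_c$, $\epsilon_{j+1}=\epsilon_j(1-L^{-17})$, and stop the last
one at $\epsilon$. Their radii $R_j=\lceil L^6/\epsilon_j\rceil$ add up to at
most $CL^{23}/\epsilon\le\ell$. Let $B_j\subset B^*$ be $B$ enlarged by
$\sum_{i\ge j}R_i$.

Suppose the two systems agree on $B_j$ at the start $t_j$ of window $j$. Around
each site of $B_{j+1}$ both then lie between the plus and minus copies of
Lemma 3. Let $b_j$ be the sum of the translates of $b$ over $B_{j+1}$, capped at
one. It bounds the conditional probability of a disagreement on $B_{j+1}$ at the
end of the window, and this proves Eq.(\ref{p}).

By Lemma 3, $b_j$ has equilibrium mean at most $\eta$ given any spins outside
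$B^*$. Place $k\ge cN^2/\ell^2$ separated translates of $B^*$. They are
independent given the remaining spins, so the sum of the $k$ translates of $b_j$
has an exponential moment of at most $e^{k\eta}$. The entropy inequality and
Eq.(\ref{balance}) give $\mu_{t_j}(b_j)\le C\ell^2W+\eta$. $\square$


{\bf Upper bound on the defects.---} First run the ramp on an auxiliary torus of
side $M\ge10R$. The following estimate is a variant of the action bounds of
Refs.\cite{GTC,He}. Put
\[
f=(1+\rho)/2,\qquad J=-\av{\ln f}=\av{f-1-\ln f}.
\]
Because $f\ge1/2$, elementary pointwise inequalities give
\begin{equation}
\av{\ln^2f}\le4J,\qquad\av{(\rho-3)_+}\le4J .
\label{Jtails}
\end{equation}
The master equation gives
\[
\dot J=\E(f,1/f)-\av{\tilde U\Gamma}/\tau_Q,\qquad\Gamma=\ln f+\frac1{2f}.
\]
Here $\E(f,1/f)\le-\E(\ln f)$, and $\Gamma$ is a 1-Lipschitz function of
$\ln f$. At each time choose $T=\epsilon\tau_QL$, and set
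$\zeta=T\Phi_M(\epsilon,T)$ and $X=\E(\ln f)+4J/T$. By
Eqs.(\ref{CS},\ref{Jtails}),
\[
\dot J\le-\E(\ln f)+\frac{M\sqrt{\zeta X}}{\tau_Q}
\le-\frac12\E(\ln f)+\frac{2J}T+\frac{M^2\zeta}{2\tau_Q^2}.
\]
Along the ramp $\int dt/T\le1$. By Lemma 2 and the monotonicity of $\Phi$,
\[
\int\frac{\zeta\,dt}{\tau_Q^2}\le
L\int_\epsilon^{\beta_c}\epsilon'\,\Phi(\epsilon',\epsilon'\tau_Q)\,d\epsilon'
+\eta\lesssim\Theta(\epsilon).
\]
Since $J(0)=0$, Gronwall's inequality yields
\begin{equation}
\max J+\int X\,dt\lesssim M^2\,\Theta(\epsilon),
\label{J}
\end{equation}
where the maximum and the integral run over the ramp up to $\epsilon$.

Now let $\chi=\min(\rho,3)$, a 4-Lipschitz function of $\ln f$. Equation
(\ref{CS}) gives $|\av{\tilde U\chi}|\le4M\sqrt{\zeta X}$. By the
Cauchy-Schwarz inequality in time,
\begin{equation}
\frac1{M^2}\int_0^{\beta_c-\epsilon}|\av{\tilde U\chi}|\,d\beta
\lesssim\Theta(\epsilon).
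\label{regular}
\end{equation}

Next transfer this to the large torus. For $\epsilon$ in a dyadic range
$[\epsilon_*,2\epsilon_*]$ take $\ell=\lceil L^{24}/\epsilon_*\rceil$ and
$M=10\ell$, and couple the two ramps by Lemma 4. On the auxiliary torus
$\mu(b_j)\le3\av{b_j}+4J$ by Eq.(\ref{Jtails}). So Eqs.(\ref{p},\ref{J}) give
\begin{equation}
p+J\lesssim\Theta(\epsilon)/\epsilon^2 .
\label{pJ}
\end{equation}
Accept the current configuration of the auxiliary system with probability
$\chi/\rho$. The accepted part of its law is $\chi\pi\le3\pi$, and rejection has
probability at most $4J$. Let $\Omega$ be the event that the configuration is
accepted and the two systems agree on $B$.

On $\Omega$ the two values of $U_B$ coincide. By Lemma 1(a) their expectation
over $\Omega$ differs from $\av{U_B\chi}$ by at most $y_\ell p+\eta$. By
Lemma 1(b) and Eq.(\ref{balance}), the expectation of $|U_B|$ in the large
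system over the complement of $\Omega$ is at most
$y_\ell(p+4J)+C\ell^2W/(\epsilon L^2)+\eta$. Both $\mu_t$ and $\chi$ are
translation invariant. Dividing by the number of bonds in $B$, we obtain
\begin{equation}
|dn|\le\frac{|\av{\tilde U\chi}|}{2M^2}+C\epsilon L^4(p+J)
+\frac{C\,W(\epsilon)}{\epsilon L^2}+\eta .
\end{equation}
Integrate along the ramp. By Eqs.(\ref{regular},\ref{pJ}), each of the $O(L)$
dyadic ranges contributes $\lesssim\Theta(\epsilon)$ through the first two
terms. The third term contributes at most $CW(\epsilon)/L$ in total, which can
be moved to the left. Hence
\begin{equation}
W(\epsilon)\lesssim\Theta(\epsilon).
\label{upper}
\end{equation}


{\bf Lower bound on the defects.---} Fix $\epsilon\ge2/\tau_Q$ and an auxiliary
torus of side $M=10\lceil2L^{24}/\epsilon\rceil$. Mark its excess density and
area by a subscript $M$. At each distance $\epsilon'\ge\epsilon/2$ apply Lemma 4
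with $\ell=\lceil L^{24}/\epsilon'\rceil$, and bound the contribution of a
disagreement by Lemma 1(b) in both systems:
\[
|dn_M|\le|dn|+C\epsilon'L^4p+\frac{C(W+W_M)}{\epsilon'L^2}+\eta .
\]
Equation (\ref{pW}) for the large torus gives
$p\lesssim W/\epsilon'^2+\eta$. Integrating as before,
\begin{equation}
W_M(\epsilon/2)\lesssim W(\epsilon/2)+\eta .
\label{transfer}
\end{equation}
It remains to bound $K=2M^2W_M(\epsilon/2)$ from below. By Eq.(\ref{balance}),
$K$ bounds both $\Hh$ and $\int D\,dt$ on the auxiliary torus. The argument is a
thermodynamic speed limit in the spirit of Ref.\cite{speed}: a slow observable
cannot follow its equilibrium value without producing entropy.

Take the window that starts at $\beta_0=\beta_c-\epsilon$, with width
$\Delta=\epsilon L^{-53}$ and duration $T=\Delta\tau_Q$. With $y=y_M$ we have
$\Delta y\le C/L$. At $\beta_0$, let $\hat U$ be $\tilde U$ clipped to $[-y,y]$,
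and define
\[
\psi=(A+1/T)^{-1}\hat U,\qquad Z=\av{\hat U\psi}=\E(\psi)+\av{\psi^2}/T .
\]
The function $\psi$ is kept fixed during the window. The maximum principle gives
$|\psi|\le Ty$, and Lemmas 1(a) and 2 give
\begin{equation}
Z=M^2T\,\Phi(\epsilon,T)+\eta .
\label{Z}
\end{equation}
By Lemma 1(a) and Eq.(\ref{Onsager}), clipping affects a set of probability
$\eta$ for every $\beta$ in the window. Off that set
$\pi_\beta\le2\pi_{\beta_0}$, and the same holds for the conductances. So
throughout the window
\begin{equation}
\E(\psi)+\av{\psi^2}/T\le2Z+\eta .
\label{Zwindow}
\end{equation}

{\it The equilibrium value of $\psi$ moves.} Let $g(\beta)=\pi_\beta(\psi)$, and
let ${\rm osc}$ denote the maximum minus the minimum over the window. Up to
$\eta$, $g(\beta_0+x)$ equals
$\av{\psi e^{x\hat U}}/\av{e^{x\hat U}}$, with averages at $\beta_0$. This ratio
is analytic and bounded by $2Ty$ for $|x|\le4\Delta$, and its derivative at zero
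is $Z+\eta$. On $[0,\Delta]$ it is within $\eta$ of its Taylor polynomial $P$ of
degree $k=\lceil L^2\rceil$. Markov's inequality \cite{Rivlin} states that
$|P'(0)|\le k^2\,{\rm osc}\,P/\Delta$. Hence
\begin{equation}
\Delta Z\lesssim{\rm osc}\,g+\eta .
\label{moves}
\end{equation}

{\it Moving it costs entropy.} Fix a smooth concave $\varphi$ with
$\varphi(x)=x$ for $x\le2$ and $\varphi$ constant for $x\ge4$. Put
$I=\av{\varphi(\rho)\psi}$. We have $|\varphi(\rho)-1|\le3|\sqrt\rho-1|$ and
$\av{(\sqrt\rho-1)^2}\le\Hh$. With Eq.(\ref{Zwindow}) this gives
\begin{equation}
|I-g|\le C\sqrt{KTZ}+\eta .
\label{Ig}
\end{equation}
The master equation gives
\[
\dot I=-\E\big(\rho,\varphi'(\rho)\psi\big)
+\av{(\varphi-\rho\varphi')\,\tilde U\psi}/\tau_Q .
\]
In the first term, split the pairs $\{S,S'\}$ into three classes.
\begin{itemize}
\item If both values of $\rho$ are at most $8$, then
$(\nabla\rho)^2\le8\nabla\rho\nabla\ln\rho$. By the product rule and the
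Cauchy-Schwarz inequality these pairs contribute at most
$C\sqrt{D\,\E(\psi)}+CTyD$.
\item If one value exceeds $8$ and the other is at most $4$, then
$|\nabla\rho|\ln2\le\nabla\rho\nabla\ln\rho$. These pairs contribute at most
$CTyD$.
\item In the remaining pairs both values exceed $4$, and $\varphi'$ vanishes.
\end{itemize}
In the second term $\varphi-\rho\varphi'$ is bounded and vanishes unless
$\rho>2$, an event of equilibrium probability at most $C\Hh$. By Lemma 1(a) this
term is at most $CTy^2K/\tau_Q+\eta$. Integrating over the window and using
$\Delta y\le1$,
\begin{equation}
{\rm osc}\,I\le C\sqrt{KTZ}+CTyK+\eta .
\label{oscI}
\end{equation}

Combine Eqs.(\ref{moves},\ref{Ig},\ref{oscI}) and multiply by $\Delta/T$. For
$Y=\Delta^2Z/T$ the result is $Y\lesssim\sqrt{KY}+K+\eta$, so
$Y\lesssim K+\eta$. By Eq.(\ref{Z}) and $T\le\epsilon\tau_Q$ we have
$Y\ge\Delta^2M^2\Phi(\epsilon,\epsilon\tau_Q)-\eta$. Together with
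Eq.(\ref{transfer}),
\begin{equation}
\epsilon^2\,\Phi(\epsilon,\epsilon\tau_Q)\lesssim W(\epsilon/2)+\eta .
\label{lower}
\end{equation}


{\bf KZM exponent.---} We can now finish the proofs. The stretch
$\epsilon<1/\tau_Q$ adds at most $2/\tau_Q$ to $W$. Equation (\ref{Onsager})
gives $\Phi\le G(\epsilon,0)=2u'(\beta)\le C\ln(2/\epsilon)$, so distances
$\epsilon'<2/\tau_Q$ contribute at most $CL/\tau_Q^2$ to the supremum in
Eq.(\ref{Theta}). Since $\Theta\ge c/\tau_Q$,
Eqs.(\ref{upper},\ref{lower}) prove Eq.(\ref{main}).

For the pointwise bound we may assume $\epsilon_Z<1/10$. Apply the entropy
inequality to $\pm\epsilon_Z\tilde U$. By
Eqs.(\ref{balance},\ref{Onsager},\ref{bond}),
\[
|dn|\le\frac{W(0)}{\epsilon_Z}+C\epsilon_ZL+\frac{C\ln^4N}N\lesssim\epsilon_Z .
\]
When $\beta<\epsilon_Z$ the exponential moment involves couplings of modulus
below $1/5$, possibly negative. There the variance of $U$ is at most $CN^2$ by
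Dobrushin's condition \cite{FV}, and the same bound follows. This completes the
proof of the Theorem.

Now assume Eq.(\ref{hyp}). Its first part gives
\[
\epsilon^2\Phi(\epsilon,\epsilon\tau_Q)\le
\min\big\{C\epsilon^2\ln(2/\epsilon),\
K_\delta\,\epsilon^{1-z-\delta}/\tau_Q\big\}.
\]
For a lower bound use $\Phi(\epsilon,T)\ge G(\epsilon,T)/2$ at the point where
$\epsilon\tau_Q=\epsilon^{-z+\delta}$, together with the second part of
Eq.(\ref{hyp}). As $\delta$ is arbitrary,
$\epsilon_Z=\tau_Q^{-1/(1+z)+o(1)}$. The Theorem then gives the first equality
in Eq.(\ref{law}) and the upper bound in the second.

Finally let $\epsilon_1=\tau_Q^{-1/(1+z)+\gamma}$ with a small $\gamma>0$. By
Eq.(\ref{main}),
\[
W(\epsilon_1)\le\tau_Q^{-2/(1+z)-\gamma(z-1)+o(1)}\ll W(0).
\]
The signed integral in Eq.(\ref{balance}) is nonnegative, so the positive part
of $dn$ carries at least half of the area $W(0)$. Almost all of that part lies
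at $\epsilon\le\epsilon_1$. Somewhere in this window, therefore,
$dn\ge W(0)/4\epsilon_1=\tau_Q^{-1/(1+z)-\gamma+o(1)}$. Letting $\gamma\to0$
proves the Corollary.


{\bf Conclusion.---} In the 2D Ising model the integrated excess density of
domain walls is determined, up to logarithms, by equilibrium energy fluctuations
through Zurek's freeze-out rule. This holds in the thermodynamic limit and up to
the critical point, where fluctuations are large. The lattice spacing can
therefore affect the exponent of this quantity only through the equilibrium
relaxation, which answers the objection discussed in Ref.\cite{Dz}. With the
numerical estimate $z\approx2.17$ \cite{NB}, Eq.(\ref{law}) gives a density
exponent of about $0.315$, in agreement with the slope measured there.

Some questions remain open. The Theorem is unconditional, but the power law
(\ref{hyp}) used in the Corollary is an equilibrium hypothesis that I have not
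proved. Nor have I proved that the energy and the magnetization relax with the
same exponent. The upper bound on $dn$ holds at $\beta_c$ itself, whereas the
matching lower bound holds for the maximum over the freeze-out window. The
powers of $\ln\tau_Q$ are far from optimal, and the annihilation of defects in
the ordered phase is not treated.


\end{document}
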